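\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}

\newcommand{\pf}{\par\smallskip\noindent{\it Proof. }}
\newcommand{\pff}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\Hs}{\mathcal H}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{ques}[prop]{Question}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\title{Bounded groups as isometry groups of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a bounded group of isomorphisms of a separable real Banach space $X$, with $-Id\in G$. We prove that $G$ is the isometry group of an equivalent norm if and only if it contains every isomorphism $T$ such that, for all $x$, both $Tx$ and $T^{-1}x$ lie in the closed convex hull of the orbit $Gx$. No countability, discreteness or rotundity is assumed. It follows that the isometry groups of separable real Banach spaces are exactly the Polish groups with a central element of order two, and that each of them is the isometry group of a renorming of $C([0,1])$. We also characterize the isometry groups of the renormings of $\ell_2$.

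By a different method we extend the renorming theorem of Ferenczi and Galego to spaces of arbitrary density. In particular, on any real Banach space, every finite group of isomorphisms containing $-Id$ is the isometry group of an equivalent norm.
\end{abstract}

\section{Introduction}

How freely can the isometries of a Banach space be prescribed by a change of norm? The following terminology is used for this problem.

\begin{defi}{\rm (Jarosz \cite{J}, Ferenczi--Rosendal \cite{FR})}
A group is {\em representable} in a Banach space $X$ if it is isomorphic to the isometry group of an equivalent norm on $X$. A topological group is {\em displayable} on $X$ if the isomorphism can be chosen to be a homeomorphism, the isometry group carrying the strong operator topology.
\end{defi}

Bellenot \cite{Bel} in the separable case, and Jarosz \cite{J} in general, showed that every real Banach space has an equivalent norm whose only isometries are $\pm Id$. Stern \cite{St} represented every group with a central element of order two in some Hilbert space, and Gordon and Loewy \cite{GL} treated finite groups acting on $\R^n$. Ferenczi and Galego \cite{FG} approached representability through a problem about concrete groups of operators, which may be put as follows.

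\begin{ques}\label{question}
Among the bounded groups of isomorphisms of $X$ containing $-Id$, which ones are the full isometry group of an equivalent norm?
\end{ques}

Call $x_0$ a {\em distinguished point} for $G$ if $\inf_{g\neq Id}\norm{gx_0-x_0}>0$. The main theorem of \cite{FG} (Theorems 6 and 7 there) says that $G$ is an isometry group if $X$ is separable, $G$ has a distinguished point, and $G$ preserves a locally uniformly rotund (LUR) norm. By a theorem of Lancien \cite{L}, the last condition is automatic when $X$ has the Radon--Nikodym Property.

Ferenczi and Rosendal \cite{FR} extended this to closed groups which preserve an LUR norm and have sufficiently many discrete orbits. They deduced that the closed subgroups of $S_\infty$ with a central element of order two are displayable on $c_0$, $C([0,1])$, $\ell_p$ and $L_p$, $1\leq p<\infty$. They also displayed $\{-1,1\}\times G$, for each Polish group $G$, on a separable space built from $G$. Niemiec \cite{N} realized every Polish group as the stabilizer of a vector in the isometry group of a separable space, and Oikhberg and Tursi \cite{OT} displayed locally compact Polish groups as groups of lattice isometries. Necessary conditions for Question \ref{question} are given in \cite{FG,FR}, but to our knowledge no characterization was available.

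\medskip

In Section 2 we answer Question \ref{question} for all separable spaces. The answer uses the following notion.

\begin{defi}
The {\em envelope} $\widehat G$ of a bounded group $G$ of isomorphisms of $X$ is the set of isomorphisms $T$ of $X$ such that
$$Tx\in\cconv(Gx)\quad\mbox{and}\quad T^{-1}x\in\cconv(Gx)\qquad\mbox{for all }x\in X.$$
\end{defi}

Every $G$-invariant equivalent norm is clearly $\widehat G$-invariant. We show that there is no other obstruction. Let $X$ be a separable real Banach space and $G$ a bounded group of isomorphisms of $X$ containing $-Id$. Then:
\begin{itemize}
\item $\widehat G$ is the isometry group of an equivalent norm, so that $G$ is such a group if and only if $G=\widehat G$, Theorem \ref{main};
\item if $X$ has the Radon--Nikodym Property, the condition is that $G$ contains each isomorphism $T$ with $Tx\in\overline{Gx}$ for all $x$, Corollary \ref{rnp}.
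\end{itemize}
The complex case follows from the real one. We also see that, for countable groups on a general separable space, a distinguished point is neither sufficient nor necessary, Examples \ref{notsufficient} and \ref{notnecessary}. Both points were left open in \cite{FG}.

We then turn to topological groups and prove that:
\begin{itemize}
\item every Polish group with a central element of order two is displayable on $C([0,1])$, and no other group is displayable on any separable real space, Theorem \ref{universal};
\item such a group is displayable on $\ell_2$ if and only if it is topologically isomorphic to a bounded group of isomorphisms of $\ell_2$, Theorem \ref{hilbert};
\item such a group is displayable on $L_p$, $1\leq p<\infty$, as soon as it is locally compact, Corollary \ref{lc}.
\end{itemize}

In Section 3 we drop separability. There we obtain only a sufficient condition, Theorem \ref{nonsep}, but it contains the main theorem of \cite{FG}. Jarosz conjectured that $\{-1,1\}\times H$ is representable in every real space of dimension at least $|H|$. This fails for infinite $H$ \cite{FR2}, and was proved in \cite{FG} for finite $H$ and separable spaces. Corollary \ref{finite} proves it for finite $H$ and all real spaces. Two lemmas of real analysis are proved in the Appendix.

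\medskip

Banach spaces are nonzero, and real unless otherwise stated. Isometries are linear and surjective, and $\Isom(X)$ denotes their group. We write SOT and WOT for the strong and weak operator topologies. We refer to \cite{AK} for Banach space theory, to \cite{Kec} for Polish groups and Baire category, and to \cite{Mat} for Hausdorff measures.

\section{Representation of groups on separable real Banach spaces}

\subsection{Norms with singular second derivative}

In this subsection we merge a norm and a family of seminorms into a single norm, from which each of them can be read back.

Here is the idea. The constructions of \cite{Bel,FG,FR} mark an orbit by placing small cones on the unit ball, which calls for rotundity and for discrete orbits. We mark a whole region instead, namely the set where the ratio $p/\norm{\cdot}$ lies in a given interval $I$. To do so we add the norm $\int\max(t\norm{\cdot},p)\,d\nu(t)$, where $\nu$ is a measure on $I$ of Hausdorff dimension $s$. Along a segment which crosses the region, the second derivative of the new norm acquires a part of dimension $s$. For most values of $s$, the original norm and seminorms have no such part on a generic segment. An isometry preserves both second derivatives and genericity, so it has to respect the mark. Using a different dimension for each interval, we recover the ratio itself.

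Measures below are finite positive Borel measures on $(0,1)$, $\lambda$ is Lebesgue measure, and $\Hs^s$ is $s$-dimensional Hausdorff measure. The decomposition of a measure according to Hausdorff dimension goes back to Rogers and Taylor \cite{RT}. We need only the following form of it.

\begin{defi}
Let $0\leq s\leq1$. A measure is {\em $s$-pure} if it is carried by a Borel set of Hausdorff dimension at most $s$ and vanishes on all Borel sets of dimension less than $s$. A measure is {\em $s$-free} if it is singular with respect to every $s$-pure measure.
\end{defi}

The following facts are immediate.
\begin{itemize}
\item[(F1)] A nonzero $s$-pure measure is not $s$-free, and is $r$-free for all $r\neq s$. In particular $\lambda$ and all purely atomic measures are $r$-free for $0<r<1$.
\item[(F2)] A measure which is absolutely continuous with respect to a countable sum of $s$-free measures is $s$-free.
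\item[(F3)] The $s$-pure measures are stable under countable sums of finite total mass, under multiplication by bounded nonnegative Borel functions, and under bi-Lipschitz images.
\end{itemize}

Let $0<s<1$ and let $I\subset(0,1)$ be an open interval. By an {\em $s$-mark on $I$} we mean an $s$-pure probability measure which is carried by $I$ and gives positive mass to every open subinterval of $I$. It has no atoms. To obtain one, restrict $\Hs^s$ to a Cantor set $K$ with $0<\Hs^s(K)<\infty$, put an affine copy of this measure in each rational subinterval of $I$, and take a weighted sum.

If $\phi$ is a convex Lipschitz function on $[0,1]$, then $\phi'$ denotes its right derivative and $\phi''$ its distributional second derivative, a measure on $(0,1)$. For a continuous seminorm $p$ on $X$ and $x,y\in X$, we let $\mu_p^{x,y}$ be the second derivative of
$$u\mapsto p((1-u)x+uy).$$
The proofs of the next two lemmas are in the Appendix.

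\begin{lemm}\label{generic}
Let $p$ be a continuous seminorm on a separable Banach space $X$. For all $s$ in a comeager subset of $(0,1)$, the set of $(x,y)\in X^2$ such that $\mu_p^{x,y}$ is $s$-free is comeager.
\end{lemm}

\begin{lemm}\label{mark}
Let $a,b$ be convex Lipschitz functions on $[0,1]$ with $a>0$ and $0\leq b\leq a$, and let $\rho=b/a$. Let $\nu$ be an $s$-mark on $I$, and put
$$\phi(u)=\int\max(ta(u),b(u))\,d\nu(t).$$
\begin{itemize}
\item[(i)] If $r\in(0,1)\setminus\{s\}$ and $a'',b''$ are $r$-free, then $\phi''$ is $r$-free.
\item[(ii)] If $\rho([0,1])\cap I=\emptyset$ and $a'',b''$ are $s$-free, then $\phi''$ is $s$-free.
\item[(iii)] If $I\subset\rho([0,1])$, then $\phi''$ is not $s$-free.
\end{itemize}
\end{lemm}

\begin{theo}\label{merge}
Let $(X,\norm{\cdot})$ be a separable Banach space, $\mathcal P$ a family of continuous seminorms on $X$, and $\epsilon>0$. There is a seminorm $q\leq\epsilon\norm{\cdot}$ such that the isometry group of the norm $N=\norm{\cdot}+q$ is
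$$\{T\in\Isom(X,\norm{\cdot}):\ p\circ T=p\mbox{ for all }p\in\mathcal P\}.$$
\end{theo}

\pf We may assume that $\dim X\geq2$. The group $\Isom(X,\norm{\cdot})$ is second countable in the SOT, and the isometries which fail to preserve a given $p$ form an open set. By the Lindel\"of property we may therefore assume that $\mathcal P=\{p_n:n\geq1\}$, and after scaling that $p_n\leq\norm{\cdot}$. Put $p_0=\norm{\cdot}$, and for $n\geq 1$ let
$$\rho_n(x)=p_n(x)/\norm{x}\in[0,1],\qquad x\neq0.$$
Let $(n_k,I_k)_{k\geq1}$ enumerate the pairs formed by an integer $n\geq1$ and an open interval $I\subset(0,1)$ with rational endpoints.

By Lemma \ref{generic} we can choose distinct numbers $s_k\in(0,1)$, $k\geq1$, and a comeager set $\Omega\subset X^2$ such that $\mu_{p_n}^{x,y}$ is $s_k$-free for all $(x,y)\in\Omega$, $n\geq0$ and $k\geq1$. Since the linearly independent pairs form a dense open set, we may assume that $0\notin[x,y]$ for $(x,y)\in\Omega$. Let $\nu_k$ be an $s_k$-mark on $I_k$, and define
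$$q_k(x)=\int\max(t\norm{x},p_{n_k}(x))\,d\nu_k(t),\qquad q=\epsilon\sum_{k\geq1}2^{-k}q_k.$$
Each $q_k$ is a seminorm dominated by $\norm{\cdot}$. Every isomorphism preserving all the $p_n$, $n\geq0$, preserves $N=\norm{\cdot}+q$. It remains to prove the converse.

We have
$$\mu_N^{x,y}=\mu_{p_0}^{x,y}+\epsilon\sum_{l\geq1}2^{-l}\mu_{q_l}^{x,y}.$$
Let $(x,y)\in\Omega$ and $k\geq1$. By Lemma \ref{mark}(i), every term of this sum, except possibly the one with $l=k$, is $s_k$-free. Hence Lemma \ref{mark}(ii), (iii) and (F2) give:
\begin{itemize}
\item[(a)] if $\rho_{n_k}([x,y])\cap I_k=\emptyset$, then $\mu_N^{x,y}$ is $s_k$-free;
\item[(b)] if $I_k\subset\rho_{n_k}([x,y])$, then $\mu_N^{x,y}$ is not $s_k$-free.
\end{itemize}

Let $T$ be an isometry for $N$, and fix $n\geq1$. The set
$$\Omega_T=\{(x,y)\in\Omega:(Tx,Ty)\in\Omega\}$$
is comeager, hence dense in $X^2$. We claim that
\begin{itemize}
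\item[(c)] if $(x,y)\in\Omega_T$ and $\rho_n([x,y])\cap\rho_n([Tx,Ty])=\emptyset$, then $\rho_n$ is constant on $[x,y]$ and constant on $[Tx,Ty]$.
\end{itemize}
Indeed, if $\rho_n$ is not constant on $[x,y]$, there is $k$ with $n_k=n$ and $I_k\subset\rho_n([x,y])$. By (b), the measure $\mu_N^{Tx,Ty}=\mu_N^{x,y}$ is not $s_k$-free. By (a), $\rho_n([Tx,Ty])$ meets $I_k$, contrary to the hypothesis. The same argument applies with the two segments exchanged.

Now consider the continuous function $d=\rho_n\circ T-\rho_n$ on $X\setminus\{0\}$. Suppose that $d(z)\neq0$. There is an open ball $W$ around $z$, not containing $0$, such that $\rho_n(W)\cap\rho_n(TW)=\emptyset$. By (c), $d(x)=d(y)$ for all $(x,y)\in\Omega_T\cap W^2$, so $d$ is constant on $W$ by density. Thus $d$ is locally constant wherever it is nonzero, and the set $\{d=d(z)\}$ is both open and closed. As $X\setminus\{0\}$ is connected, $d$ is a nonzero constant. This is impossible, because $\rho_n\circ T$ and $\rho_n$ have the same finite supremum.

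Therefore $\rho_n\circ T=\rho_n$ for all $n\geq1$. Finally, for $x\neq 0$,
$$N(x)=\norm{x}\Big(1+\epsilon\sum_{k\geq1}2^{-k}\int\max(t,\rho_{n_k}(x))\,d\nu_k(t)\Big).$$
Both $N$ and the factor in parentheses are $T$-invariant. Hence so is $\norm{\cdot}$, and so is each $p_n=\rho_n\norm{\cdot}$. \pff

In particular, on a separable space, the intersection of any nonempty family of isometry groups of equivalent norms is again the isometry group of an equivalent norm.

\subsection{Isometry groups among groups of linear isomorphisms}

In this subsection we answer Question \ref{question} for separable spaces. The seminorms $p_f$ below, together with a Lindel\"of argument, were used by Dantas and Doucha \cite{DD} to construct invariant strictly convex norms.

\begin{lemm}\label{envelope}
Let $G$ be a bounded group of isomorphisms of a Banach space $X$, containing $-Id$. An isomorphism belongs to $\widehat G$ if and only if it preserves every $G$-invariant continuous seminorm. In particular $\widehat G$ is a bounded group containing $G$.
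\end{lemm}

\pf If $T\in\widehat G$ and $p$ is such a seminorm, then $p(Tx)\leq p(x)$ and $p(T^{-1}x)\leq p(x)$ for all $x$, so $p\circ T=p$. Conversely, for $f\in X^*$, the formula $p_f(x)=\sup_{g\in G}f(gx)$ defines a $G$-invariant continuous seminorm. If $T$ preserves all of these, then $f(T^{\pm1}x)\leq p_f(x)$ for all $f$, and the Hahn--Banach theorem gives $T^{\pm1}x\in\cconv(Gx)$. Boundedness follows by considering the invariant norm $\sup_{g\in G}\norm{gx}$. \pff

\begin{theo}\label{main}
Let $X$ be a separable real Banach space and $G$ a bounded group of isomorphisms of $X$ containing $-Id$. Then $\widehat G$ is the isometry group of an equivalent norm, which may be chosen within a factor $1+\epsilon$ of any given $G$-invariant equivalent norm, for any $\epsilon>0$.

Consequently, $G$ is the isometry group of an equivalent norm on $X$ if and only if $G=\widehat G$.
\end{theo}

\pf Apply Theorem \ref{merge} to a $G$-invariant equivalent norm and to the family of all $G$-invariant continuous seminorms. By Lemma \ref{envelope} the resulting isometry group is $\widehat G$. If $G$ is itself the isometry group of an equivalent norm, then $\widehat G$ preserves that norm, so $\widehat G=G$. \pff

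Suppose that $X$ is complex and separable, and that $G$ is a bounded group of $\C$-linear isomorphisms containing the scalars of modulus one. Apply the theorem to the underlying real space. The new norm is $G$-invariant, so it is a complex norm, and its $\C$-linear isometries are the $\C$-linear elements of $\widehat G$. Hence $G$ is the isometry group of an equivalent complex norm if and only if it contains all $\C$-linear elements of $\widehat G$.

Recall that a norm is LUR at a unit vector $x$ if $\norm{x_n}=1$ and $\norm{x+x_n}\to2$ imply $x_n\to x$. Lancien \cite{L} proved that a separable space with the Radon--Nikodym Property has an equivalent LUR norm invariant under all its isometries. So the next corollary applies to every bounded group containing $-Id$ on such a space.

\begin{coro}\label{rnp}
Let $X$ and $G$ be as in Theorem \ref{main}, and assume that $G$ preserves an equivalent LUR norm. Then $G$ is the isometry group of an equivalent norm if and only if it contains every isomorphism $T$ such that $Tx\in\overline{Gx}$ for all $x\in X$.
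\end{coro}

\pf We work in the LUR norm and show that these isomorphisms form $\widehat G$. As $G$ consists of isometries, $Tx\in\overline{Gx}$ implies $x\in\overline{GTx}$, so they belong to $\widehat G$. Conversely, let $T\in\widehat G$ and $\norm{x}=1$. Then $\norm{Tx}=1$; choose $f\in X^*$ with $\norm{f}=f(Tx)=1$. Since $Tx\in\cconv(Gx)$, there are $g_n\in G$ with $f(g_nx)\to1$. Then $\norm{Tx+g_nx}\to2$, and $g_nx\to Tx$. \pff

The theorem of Ferenczi and Galego is a special case. Let $G$ preserve an LUR norm, let $\alpha=\inf_{g\neq Id}\norm{gx_0-x_0}>0$, and let $T\in\widehat G$. For $\norm{x-x_0}<\alpha/4$ the orbit $Gx$ is $\alpha/2$-separated, hence closed, so $Tx=g_xx$ with $g_x\in G$. Since $T$ is an isometry, $\norm{g_xx_0-Tx_0}<\alpha/2$. Thus $g_x$ does not depend on $x$, and $T\in G$.

It is asked in \cite[Question 11]{FG} whether a distinguished point suffices on every separable space. It does not. The group below is a subgroup of one considered in \cite{AFGR}.

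\begin{exam}\label{notsufficient}
On the space $c$ of convergent sequences there is a countable group of isometries, containing $-Id$ and with a distinguished point, which is not the isometry group of any equivalent norm.
\end{exam}

\pf Let $R_n$ change the sign of the $n$th coordinate, and let $G$ be generated by $-Id$ and the products $R_mR_n$. The point $(1,1,\ldots)$ is distinguished, and $R_1\notin G$. But $\frac1n\sum_{k=2}^{n+1}R_1R_k$ converges in norm to $R_1=R_1^{-1}$, so $R_1\in\widehat G$. \pff

It is also asked in \cite{FG} whether a countable isometry group must have a distinguished point. SOT-discrete groups without one were found in \cite{AFGR}. We check that a group of the same kind can be a full isometry group.

\begin{exam}\label{notnecessary}
There is an equivalent norm on $c_0$ whose isometry group is countable and has no distinguished point.
\end{exam}

\pf We work on $X=\R^2\oplus_\infty c_0\simeq c_0$. Let $(f_n)$ be dense in the unit sphere of $(\R^2)^*$. Let $R_n$ act on $(v,y)\in X$ by replacing $y_n$ with $2f_n(v)-y_n$. These commuting involutions generate, together with $-Id$, a countable bounded group $G$. No point is distinguished, since
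$$\liminf_n\norm{R_n(v,y)-(v,y)}=2\liminf_n|f_n(v)-y_n|=0.$$

Let $T\in\widehat G$. It preserves the seminorms $|f(v)|$, $f\in(\R^2)^*$, and $|y_n-f_n(v)|$, so it multiplies each of the corresponding functionals by a sign. By linearity the sign is the same for all the functionals $f(v)$, and replacing $T$ by $-T$ we may assume that it is $1$. Then $T(v,y)=(v,y')$, where
$$y'_n-f_n(v)=\epsilon_n(y_n-f_n(v)),\qquad\epsilon_n=\pm1.$$
Taking $y=0$ we get $(1-\epsilon_n)f_n(v)\to0$ for every $v$. So only finitely many $\epsilon_n$ equal $-1$, and $T\in G$. Theorem \ref{main} applies. \pff

\subsection{Representation of Polish groups in Banach spaces}

To display a group it is now enough to find a representation whose image equals its envelope. We obtain such representations by taking infinitely many copies of a given one, as in the proof of von Neumann's bicommutant theorem.

By a representation we mean an SOT-continuous homomorphism $\pi$ onto a bounded group of isomorphisms. Adapting a term of Megrelishvili \cite{M}, we call $\pi$ {\em light} if $g_\alpha\to1$ for every net such that $\pi(g_\alpha)\to Id$ in the WOT. A light representation is a topological isomorphism onto its image.

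\begin{prop}\label{copies}
Let $G$ be a Polish group with a light representation on a separable space $Y$ whose image contains $-Id$. Then $G$ is displayable on $c_0(Y)$ and on $\ell_p(Y)$, $1\leq p<\infty$.
\end{prop}

\pf After renorming $Y$ we may identify $G$ with a subgroup of $\Isom(Y)$. It is SOT-closed, since a Polish subgroup of a Polish group is closed. Let $X$ be $c_0(Y)$ or $\ell_p(Y)$, and put $\Delta(S)=S\oplus S\oplus\cdots$. The map $\Delta$ is a topological embedding of $\Isom(Y)$ in $\Isom(X)$. By Theorem \ref{main} it suffices to show that every $T$ in the envelope of $\Delta(G)$ belongs to $\Delta(G)$.

Such a $T$ is an isometry, and $T^{\pm1}$ preserve every closed $\Delta(G)$-invariant subspace. Applying this to the summands and to the subspaces $\{(y,\ldots,y,0,0,\ldots):y\in Y\}$, we get $T=\Delta(S)$ with $S\in\Isom(Y)$. The definition of the envelope, applied to the vectors $(y_1,\ldots,y_n,0,0,\ldots)$, shows that $S$ and $S^{-1}$ lie in the SOT-closed convex hull of $G$.

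Next we show that $S$ lies in the WOT-closure of $G$. The unit ball $\mathcal B$ of $L(Y^*)$ is compact for the weak$^*$ operator topology, and $S^*$ lies in the closed convex hull of $\{g^*:g\in G\}\subset\mathcal B$. By a classical argument of Kakutani, $S^*$ is an extreme point of $\mathcal B$. Indeed, suppose that $\norm{S^*\pm A}\leq1$. If $e$ is an extreme point of the unit ball of $Y^{**}$, then so is $S^{**}e$, whence $A^*e=0$. By the Krein--Milman theorem, $A=0$. Milman's converse to that theorem now places $S^*$ in the closure of $\{g^*:g\in G\}$. So some net $(g_\alpha)$ in $G$ converges to $S$ in the WOT. Likewise $S^{-1}$ is in the WOT-closure of $G$.

Fix $y\in Y$ and $\epsilon>0$. By lightness there is a WOT-open set $O\ni Id$ such that $\norm{gy-y}<\epsilon$ for all $g\in G\cap O$. Multiplication is separately WOT-continuous and $S^{-1}S\in O$, so $hS\in O$ for some $h\in G$. Then eventually $hg_\alpha\in O$, and hence $\norm{g_\alpha y-h^{-1}y}<\epsilon$. Taking the weak limit gives $\norm{Sy-h^{-1}y}\leq\epsilon$, so eventually $\norm{g_\alpha y-Sy}<2\epsilon$. Thus $g_\alpha\to S$ in the SOT, and $S\in G$. \pff

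\begin{theo}\label{universal}
For a topological group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is topologically isomorphic to the isometry group of a separable real Banach space;
\item[(ii)] $G$ is Polish and has a central element of order two;
\item[(iii)] $G$ is displayable on the real space $C([0,1])$.
\end{itemize}
\end{theo}

\pf Clearly (iii) implies (i), and (i) implies (ii) because of $-Id$. Assume (ii), and let $j$ be central of order two. We start with a variant of Teleman's representation on uniformly continuous functions \cite{T}. Let $d$ be a compatible left-invariant metric on $G$, scaled so that $d(1,j)=2$. Let $G$ act on $\ell_\infty(G)$ by $(g\xi)(h)=\xi(g^{-1}h)$, and put
$$\varphi(h)=(1-d(h,1))_+-(1-d(h,j))_+.$$
Then $(g\varphi)(h)=(1-d(h,g))_+-(1-d(h,gj))_+$. Since $j$ is central, it follows that
$$\norm{g\varphi-g'\varphi}\leq2d(g,g'),\qquad j(g\varphi)=-g\varphi.$$
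So the closed linear span $Z$ of $G\varphi$ is separable and carries an isometric representation in which $j$ acts as $-Id$. This representation is light, because $\varphi(1)=1$ and $(g\varphi)(1)\leq(1-d(1,g))_+$.

Let $K$ be the unit ball of $Z^*$ with the weak$^*$ topology, an uncountable compact metrizable space. The dual action of $G$ on $K$ is jointly continuous, so it induces an isometric representation on
$$Y=\{\xi\in C(K):\xi(-k)=-\xi(k)\mbox{ for all }k\in K\}.$$
Here $j$ acts as $-Id$. The representation is light, since $Z$ embeds in $Y$ isometrically and equivariantly. By Proposition \ref{copies}, $G$ is displayable on $c_0(Y)$.

It remains to see that $c_0(Y)$ is isomorphic to $C=C([0,1])$. By Milutin's theorem $C(K)\simeq C$, and it is classical that $c_0(C)\simeq C$, see \cite{AK}. Taking odd parts shows that $Y$ is complemented in $C(K)$, so $c_0(Y)$ is isomorphic to a complemented subspace of $C$. Conversely, let $E$ be the space of odd continuous functions on $[-1,1]$. It is isometric to a hyperplane of $C$, hence isomorphic to $C$. Choose $z\in Z$ and $k_0\in K$ with $\norm{z}=k_0(z)=1$. The operator from $E$ to $Y$ sending $\xi$ to $k\mapsto\xi(k(z))$ has a left inverse, sending $\eta$ to $t\mapsto\eta(tk_0)$. So $C$ embeds complementably in $c_0(Y)$. Each of the two spaces is isomorphic to its square, and Pe\l czy\'nski's decomposition method gives $c_0(Y)\simeq C$. \pff

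For the next result we use Megrelishvili's theorem \cite{M} that, on a reflexive space, the SOT and the WOT agree on every bounded group of isomorphisms.

\begin{theo}\label{hilbert}
A topological group is displayable on the real space $\ell_2$ if and only if it is Polish, has a central element of order two, and is topologically isomorphic to a bounded group of isomorphisms of $\ell_2$ with the SOT. In particular every closed subgroup of the orthogonal group of $\ell_2$ with a central element of order two is displayable on $\ell_2$.
\end{theo}

\pf The conditions are clearly necessary. Conversely, let $\pi$ be the given representation, which is light by Megrelishvili's theorem, and let $j$ be central of order two. The eigenspaces $H_+$ and $H_-$ of $\pi(j)$ are invariant, $\ell_2=H_+\oplus H_-$, and $H_-\neq\{0\}$. Let $\pi_\pm$ be the restrictions of $\pi$. Using the Hilbert tensor product, consider the representation
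$$\pi'=\pi_-\oplus(\pi_-\otimes\pi_+)\quad\mbox{on}\quad Y=H_-\oplus(H_-\otimes H_+).$$
It satisfies $\pi'(j)=-Id$. Suppose that $\pi'(g_\alpha)\to Id$ in the WOT. Then $\pi_-(g_\alpha)\to Id$ in the WOT, and for a unit vector $u\in H_-$ and $v,v'\in H_+$,
$$\langle\pi_-(g_\alpha)u,u\rangle\,\langle\pi_+(g_\alpha)v,v'\rangle\to\langle v,v'\rangle.$$
Hence $\pi_+(g_\alpha)\to Id$ in the WOT as well, and $g_\alpha\to1$. So $\pi'$ is light, and Proposition \ref{copies} displays the group on $\ell_2(Y)\simeq\ell_2$. \pff

\begin{coro}\label{lc}
Let $1\leq p<\infty$. A locally compact Polish group is displayable on the real space $L_p$ if and only if it has a central element of order two.
\end{coro}

\pf Let $j\in G$ be such an element, and equip $G\times[0,1]$ with the product of a left Haar measure and Lebesgue measure. Let $G$ act by left translation on
$$Y=\{\xi\in L_p(G\times[0,1]):\xi(jg,t)=-\xi(g,t)\mbox{ a.e.}\}.$$
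Then $j$ acts as $-Id$. Restriction to $A\times[0,1]$, where $A$ is a Borel set containing one point from each coset of $\{1,j\}$, shows that $Y\simeq L_p$. Hence $\ell_p(Y)\simeq L_p$.

Let $V$ be a compact neighbourhood of $1$ with $V\cap jV=\emptyset$, and let $\xi(g,t)=1_V(g)-1_{jV}(g)$. The integral of $g\xi$ over $V\times[0,1]$ is positive for $g=1$, and is positive only if $g\in VV^{-1}$. As $V$ can be taken arbitrarily small, the representation is light, and Proposition \ref{copies} applies. \pff

\section{Representation of discrete groups on arbitrary real Banach spaces}

Lemma \ref{generic} depends on separability. For spaces of arbitrary density we follow instead an idea of Jarosz \cite{J}, and build into the unit ball a small face of codimension one which carries a rigid norm. We use his theorem that every real Banach space has an equivalent norm whose only isometries are $\pm Id$.

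\begin{theo}\label{nonsep}
Let $X$ be a real Banach space and $G$ a bounded group of isomorphisms of $X$ containing $-Id$. Assume that there are $x_0\in X$ and $f\in X^*$ with
$$f(x_0)>\sup_{g\neq Id}f(gx_0).$$
Then $G$ is the isometry group of an equivalent norm on $X$.
\end{theo}

\pf We may assume that $\dim X\geq2$, that $\norm{\cdot}$ is $G$-invariant, and that $\norm{f}=f(x_0)=1$. Fix $0<\eta<1$ such that $f(gx_0)\leq1-3\eta$ for $g\neq Id$, and put
$$M=\norm{x_0}+1,\qquad\kappa=\eta^2/(4M).$$
Let $H=\ker f$, with closed unit ball $B_H$, and fix a unit vector $e\in H$. Let $B\subset B_H$ be the closed unit ball of an equivalent norm on $H$ whose only isometries are $\pm Id$. For some $0<\theta\leq\eta/4$, to be chosen below, put
$$D=x_0+\eta B_H,\qquad F=z+\theta B,\qquad\mbox{where }z=(1+\kappa)x_0+\tfrac{\eta}{4}e.$$
We call the sets $gD$ and $gF$, $g\in G$, {\em plates}. Both $D$ and $F$ lie within distance $\eta$ of $x_0$. So $f=1+\kappa$ on $F$, $f=1$ on $D$, and $f\leq1-2\eta$ on every other plate. By invariance, any two distinct plates are at distance at least $\kappa$.

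Let $W$ be the closed convex hull of the plates. It is symmetric and $G$-invariant, lies in the ball of radius $M$, and contains $\conv(D\cup-D)$. Hence it is the unit ball of a $G$-invariant norm $N$ with
$$M^{-1}\norm{\cdot}\leq N\leq L\norm{\cdot},$$
where $L$ does not depend on $\theta$. Choose $\theta$ with $2L\theta<\kappa/M$. In the norm $N$, the diameter of $F$ is then less than $\kappa/M$, while the diameter of $D$ and the distances between distinct plates are at least $\kappa/M$.

Suppose that $\phi\in X^*$, that $\beta=\sup_W\phi$, and that $\phi\leq\beta-\delta$ on all plates except one plate $E$, where $\delta>0$. Then
\begin{equation}\label{near}
\operatorname{dist}_{\norm{\cdot}}(x,E)\leq2M(\beta-\phi(x))/\delta\qquad\mbox{for all }x\in W.
\end{equation}
Indeed, if $x=(1-\gamma)u+\gamma v$ with $0\leq\gamma\leq1$, $u\in E$ and $v$ in the convex hull of the other plates, then $\phi(x)\leq\beta-\gamma\delta$ and $\norm{x-u}\leq2M\gamma$. Such points are dense in $W$. Applying (\ref{near}) to $f$ and $F$, we see that $F=\{x\in W:f(x)=1+\kappa\}$, and that for some $t>0$ the slice
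$$S=\{x\in W:f(x)>1+\kappa-t\}$$
has $N$-diameter less than $\kappa/M$.

Let $T$ be an isometry for $N$, and put $\phi=f\circ T^{-1}$. The slice $TS=\{x\in W:\phi(x)>1+\kappa-t\}$ meets some plate $E$, and by its diameter it meets no other. By (\ref{near}),
$$TF=\{x\in W:\phi(x)=1+\kappa\}\subset E.$$
The affine hulls of $TF$ and $E$ are both hyperplanes, so they coincide. Hence $\phi=1+\kappa$ on $E$, and $TF=E$. Comparing diameters, we find that $E=gF$ for some $g\in G$. Replacing $T$ by $g^{-1}T$, we may assume that $TF=F$. Then $T$ fixes $z$, the unique centre of symmetry of $F$, and $TB=B$. Therefore $T|_H=\pm Id$. If the sign is $+$, then $T=Id$, as required.

Suppose that the sign is $-$. Then $Tx_0=x_0+\frac{\eta}{2(1+\kappa)}e$, so the point $w=T(x_0-\eta e)\in W$ satisfies
$$f(w)=1,\qquad\norm{w-x_0}=\eta+\frac{\eta}{2(1+\kappa)}>\frac{5\eta}{4}.$$
On the other hand, let $x=(1-\gamma)u+\gamma v$ with $0\leq\gamma\leq1$, $u\in\conv(D\cup F)$ and $v$ in the convex hull of the other plates. Then $f(x)\leq1+\kappa-2\eta\gamma$ and $\norm{x-x_0}\leq\eta+2M\gamma$. By density,
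$$\norm{x-x_0}\leq\eta+M(1+\kappa-f(x))/\eta\qquad\mbox{for all }x\in W.$$
For $x=w$ this gives $\norm{w-x_0}\leq5\eta/4$, a contradiction. \pff

The hypothesis holds whenever some $G$-invariant equivalent norm is LUR at a distinguished unit vector $x_0$. Indeed, if $f$ is a norming functional of $x_0$, then $f(gx_0)\leq\norm{x_0+gx_0}-1$, and the supremum of the right-hand side over $g\neq Id$ is less than $1$. So the theorem of \cite{FG} holds without separability, and with rotundity at a single point.

\begin{coro}\label{finite}
Let $X$ be a real Banach space. Every finite group of isomorphisms of $X$ containing $-Id$ is the isometry group of an equivalent norm. If $H$ is a finite group and $\dim X\geq|H|$, then $\{-1,1\}\times H$ is representable in $X$.
\end{coro}

\pf Let $G$ be a finite group of isomorphisms containing $-Id$. As $X$ is not a finite union of proper subspaces, some $x_0$ has trivial stabilizer. The vertices of the polytope $\conv(Gx_0)$ form a nonempty $G$-invariant subset of $Gx_0$. So $x_0$ is a vertex, and it is exposed by some $f\in X^*$. Theorem \ref{nonsep} applies.

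For the second statement we argue as in \cite{FG}. Write $X\simeq\R^H\oplus Y$, and let $(\epsilon,h)$ act as $\epsilon(P_h\oplus Id)$, where $P_h$ is translation by $h$. \pff

We do not know whether the characterization itself survives in this setting.

\begin{ques}
Does Theorem \ref{main} hold for nonseparable Banach spaces?
\end{ques}

\section{Appendix}

This section contains the proofs of the two lemmas stated in Subsection 2.1.

\medskip

\noindent{\it Proof of Lemma \ref{generic}.} For a measure $\mu$ and $0<t<1$, put
$$m(\mu,t)=\sup\{\mu(A):A\subset(0,1)\mbox{ Borel},\ \Hs^t(A)=0\}.$$
The supremum is attained, as one sees by taking a countable union, and $m(\mu,\cdot)$ is nondecreasing.

We first show that if $m(\mu,\cdot)$ is continuous at $s$, then $\mu$ is $s$-free. Let $\sigma$ be $s$-pure, carried by a Borel set $A$ of dimension at most $s$. Choose $t_n<s<t_n'$ tending to $s$, and $\Hs^{t_n}$-null Borel sets $B_n$ with $\mu(B_n)=m(\mu,t_n)$. Then $\sigma(B_n)=0$ and $\Hs^{t_n'}(A\cup B_n)=0$, so
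$$\mu(A\setminus B_n)\leq m(\mu,t_n')-m(\mu,t_n)\to0.$$
Thus $A\setminus\bigcup_nB_n$ carries $\sigma$ and is $\mu$-null.

Next we check measurability. Let $\mathcal V_{t,k}$ be the countable family of finite unions $\bigcup_iJ_i$ of open intervals $J_i\subset(0,1)$ with rational endpoints such that $\sum_i|J_i|^t<2^{-k}$. Then
\begin{equation}\label{formula}
m(\mu,t)=\inf_k\ \sup_{V\in\mathcal V_{t,k}}\mu(V).
\end{equation}
The inequality $\leq$ holds because, for each $k$, an $\Hs^t$-null set is covered by an increasing union of members of $\mathcal V_{t,k}$. Conversely, if $V_k\in\mathcal V_{t,k}$ for each $k$, then $A=\limsup_kV_k$ is $\Hs^t$-null and $\mu(A)\geq\limsup_k\mu(V_k)$.

For an open set $V\subset(0,1)$, the number $\mu_p^{x,y}(V)$ is the supremum of
$$\int_0^1\psi''(u)\,p((1-u)x+uy)\,du$$
over the smooth functions $0\leq\psi\leq1$ with compact support in $V$. It is therefore lower semicontinuous in $(x,y)$. By (\ref{formula}), $(x,y)\mapsto m(\mu_p^{x,y},t)$ is Borel for each $t$.

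Let $E$ be the set of $(s,x,y)\in(0,1)\times X^2$ such that $m(\mu_p^{x,y},\cdot)$ is discontinuous at $s$. Membership in $E$ means that, for some $n$,
$$m(\mu_p^{x,y},t')-m(\mu_p^{x,y},t)\geq1/n\quad\mbox{for all rationals }0<t<s<t'<1,$$
so $E$ is Borel. For fixed $(x,y)$, the section of $E$ is countable, by monotonicity. The Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kec} says that a Borel subset of a product of two Polish spaces is meager if and only if comeager many of its sections are meager, in either direction. Hence $E$ is meager, and for comeager many $s$ the set $\{(x,y):(s,x,y)\in E\}$ is meager in $X^2$. Outside this set, $\mu_p^{x,y}$ is $s$-free. \pff

\noindent{\it Proof of Lemma \ref{mark}.} The function $\phi$ is convex and Lipschitz. Put
$$h(v)=\int_{t\leq v}d\nu(t),\qquad\Phi(v)=\int\max(t,v)\,d\nu(t).$$
Since $\nu$ has no atoms, $\Phi$ is of class $C^1$ with $\Phi'=h$. Also
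$$\Phi(v)-vh(v)=\int_{t>v}t\,d\nu(t)\geq0.$$
The function $\rho$ is Lipschitz. Its right derivative is $\rho'=w/a$, where $w=b'-\rho a'$ is right-continuous and of bounded variation on $(0,1)$. From $\phi=a\,\Phi(\rho)$ we get, at every point of $(0,1)$,
\begin{equation}\label{first}
\phi'=a'\,\Phi(\rho)+w\,h(\rho).
\end{equation}

Call a nonempty open interval $V\subset(0,1)$ {\em regular} if $\inf_Vw>0$ or $\sup_Vw<0$. On such an interval $\rho$ is monotone and bi-Lipschitz. So $\nu_V(A)=\nu(\rho(A\cap V))$ defines an $s$-pure measure, by (F3). On $V$ the function $h(\rho)$ is continuous and monotone, and its Stieltjes measure is $\nu_V$ times the sign of $w$. The product rule for Stieltjes measures is valid when one of the factors is continuous, and gives
$$d\big(a'\Phi(\rho)\big)=\Phi(\rho)\,a''+a'h(\rho)\rho'\,\lambda,\qquad dw=b''-\rho\,a''-a'\rho'\,\lambda.$$
Applying it once more to $w\,h(\rho)$, we obtain
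\begin{equation}\label{second}
\phi''=\big(\Phi(\rho)-\rho h(\rho)\big)\,a''+h(\rho)\,b''+|w|\,\nu_V\qquad\mbox{on }V.
\end{equation}
All three terms are nonnegative measures.

(i) Let $U$ be the union of the regular intervals. It is a countable union of them, so $\phi''|_U$ is $r$-free by (\ref{second}), (F1) and (F2). A point outside $U$ is either a zero or a discontinuity point of $w$. Let $Z$ be the Borel set of zeros of $w$ which are not atoms of $\phi''$. The complement of $U\cup Z$ is countable, so it remains to show that $\phi''|_Z$ is $r$-free.

Let $\tau$ be the total variation of the measure $d(a'\Phi(\rho))$ on $(0,1)$. It is absolutely continuous with respect to $a''+\lambda$, hence $r$-free. Let $J\subset(0,1)$ be an open interval and let $K\subset Z\cap J$ be a nonempty compact set, with minimum $u_1$ and maximum $u_2$. Since $w(u_1)=w(u_2)=0$ and $u_1$ is not an atom of $\phi''$, (\ref{first}) gives
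$$\phi''(K)\leq\phi''((u_1,u_2])=\phi'(u_2)-\phi'(u_1)\leq\tau(J).$$
By inner regularity, $\phi''(Z\cap J)\leq\tau(J)$. By outer regularity, $\phi''|_Z\leq\tau$. This proves (i).

(ii) The interval $\rho([0,1])$ lies on one side of $I$, so $\phi$ is either $b$ or a constant multiple of $a$.

(iii) Let $J$ be a connected component of the nonempty open set $\{u\in(0,1):\rho(u)\in I\}$. If $\rho$ were constant on $J$, it would map the endpoints of $J$ into $I$. Then $J=(0,1)$, contradicting $I\subset\rho([0,1])$. Hence $w$ does not vanish identically on $J$, and by right-continuity $J$ contains a regular interval $V$. As $\rho(V)$ is an open subinterval of $I$, the measure $|w|\,\nu_V$ is nonzero. It is $s$-pure, and it is dominated by $\phi''$ according to (\ref{second}). So $\phi''$ is not $s$-free. \pff

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton, {\em Topics in Banach space theory}, Graduate Texts in Mathematics 233, Springer, 2006.

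\bibitem{AFGR} L. Antunes, V. Ferenczi, S. Grivaux and C. Rosendal, {\em Light groups of isomorphisms of Banach spaces and invariant LUR renormings}, Pacific J. Math. 301 (2019), 31--54.

\bibitem{Bel} S. F. Bellenot, {\em Banach spaces with trivial isometries}, Israel J. Math. 56 (1986), 89--96.

\bibitem{DD} S. Dantas and M. Doucha, {\em Strongly Choquet-Deny groups and invariant strictly convex renormings}, arXiv:2610.23584.

\bibitem{FG} V. Ferenczi and E. M. Galego, {\em Countable groups of isometries on Banach spaces}, Trans. Amer. Math. Soc. 362 (2010), 4385--4431. Statement numbers refer to the 2007 preprint, arXiv:0706.3861.

\bibitem{FR} V. Ferenczi and C. Rosendal, {\em Displaying Polish groups on separable Banach spaces}, Extracta Math. 26 (2011), 195--233.

\bibitem{FR2} V. Ferenczi and C. Rosendal, {\em On isometry groups and maximal symmetry}, Duke Math. J. 162 (2013), 1771--1831.

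\bibitem{GL} Y. Gordon and R. Loewy, {\em Uniqueness of $(\Delta)$ bases and isometries of Banach spaces}, Math. Ann. 241 (1979), 159--180.

\bibitem{J} K. Jarosz, {\em Any Banach space has an equivalent norm with trivial isometries}, Israel J. Math. 64 (1988), 49--56.

\bibitem{Kec} A. S. Kechris, {\em Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{L} G. Lancien, {\em Dentability indices and locally uniformly convex renormings}, Rocky Mountain J. Math. 23 (1993), 635--647.

\bibitem{Mat} P. Mattila, {\em Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{M} M. Megrelishvili, {\em Operator topologies and reflexive representability}, in: Nuclear groups and Lie groups (Madrid, 1999), Res. Exp. Math. 24, Heldermann, 2001, 197--208.

\bibitem{N} P. Niemiec, {\em Isometry groups among topological groups}, Pacific J. Math. 266 (2013), 77--116.

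\bibitem{OT} T. Oikhberg and M. A. Tursi, {\em Lattice renormings of $C_0(X)$ spaces}, arXiv:2405.11148.

\bibitem{RT} C. A. Rogers and S. J. Taylor, {\em The analysis of additive set functions in Euclidean space}, Acta Math. 101 (1959), 273--302.

\bibitem{St} J. Stern, {\em Le groupe des isom\'etries d'un espace de Banach}, Studia Math. 64 (1979), 139--149.

\bibitem{T} S. Teleman, {\em Sur la repr\'esentation lin\'eaire des groupes topologiques}, Ann. Sci. \'Ecole Norm. Sup. 74 (1957), 319--339.

\end{thebibliography}

\end{document}
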